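# Snakes and order polytopes: a short proof via Euler's quadrilateral identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti, Knauer and Valencia-Porras proved that the base polytope of a connected matroid has the graph of an order polytope if and only if the matroid is a snake. We give a short, self-contained proof. Euler's quadrilateral identity forces the graph isomorphism to be an affine map, and both the snake and the fence can be read off from this map. No structure theory or reconstruction theorem for basis graphs is needed.

## 1. Introduction

All posets and matroids are finite. We identify sets with their indicator vectors, write $e_i$ for the unit vectors, and write $G(P)$ for the graph of a polytope $P$.

The *base polytope* $P_M$ of a matroid $M$ is the convex hull of its bases. The *order polytope* $\mathcal O(X)$ of a poset $X$ is the convex hull of its ideals, that is, its down-closed sets [11]. A *fence* is a poset whose cover graph is a path.

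Read a vector $z\in\{0,1\}^n$ as a lattice path, with $1$ for north and $0$ for east. Let $U$ and $L$ be paths with the same endpoints, with $U$ weakly above $L$. The paths between them are the bases of the *lattice path matroid* $M[U,L]$. It is a *snake* if it is connected (the two paths meet only at their endpoints) and the region between the paths contains no $2\times2$ square. We consider matroids up to isomorphism.

**Theorem 1** (Benedetti, Knauer and Valencia-Porras [1, Theorem 1.1]). *For a connected matroid $M$, the following are equivalent.*

- (i) *$M$ is a snake.*
- (ii) *$P_M$ is affinely equivalent to $\mathcal O(X)$ for some fence $X$.*
- (iii) *$P_M$ is affinely equivalent to $\mathcal O(X)$ for some poset $X$.*
- (iv) *$G(P_M)$ is isomorphic to $G(\mathcal O(X))$ for some poset $X$.*

If $M$ has at most one element, then $P_M$ is a point and the theorem is trivial, with the empty poset counted as a fence. From now on, snakes have at least two elements.

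### Previous work

Knauer, Martínez-Sandoval and Ramírez Alfonsín showed that base polytopes of snakes are affinely equivalent to order polytopes of fences [5, Theorem 4.7]. The substance of Theorem 1 is the converse, starting from (iv). The only proof I know is the one in [1], which has two stages.

1. It shows that $X$ is a fence by excluding six configurations in the cover graph: three for a vertex of degree at least three, and three for a cycle. This uses the edge description of order polytopes [3] and Maurer's interval and positioning conditions for basis graphs [7].
2. It then identifies $M$ using [5] and the theorem that a basis graph determines its matroid up to loops, coloops and duality of components [4, 9].

The other two theorems of [1], on the Gorenstein property and on subdivisions, are not treated here.

### What is new

We replace both stages by a direct computation of the isomorphism in (iv), based on one lemma about 4-cycles. The six configurations, Maurer's conditions and the reconstruction theorem all disappear. The only result used without proof is the textbook symmetric exchange property [2]: if $A,B$ are bases and $i\in A\setminus B$, then there is $j\in B\setminus A$ such that $A-i+j$ and $B-j+i$ are both bases.

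The computation gives a stronger statement at no extra cost. The *Johnson graph* $J(E,k)$ has as vertices the vectors in $\{0,1\}^E$ with $k$ ones. Two vertices $p,q$ are adjacent if $\|p-q\|^2=2$, that is, if $p-q=e_i-e_j$ for some $i\ne j$. Distinct nonadjacent vertices satisfy $\|p-q\|^2\ge4$.

**Theorem 2.** *Let $\varphi$ be an isomorphism from $G(\mathcal O(X))$ onto an induced subgraph of $J(E,k)$. Then $\varphi$ is the restriction of an affine map, $X$ is a disjoint union of fences, and the image of $\varphi$ is the set of bases of a direct sum of snakes, loops and coloops.*

A version of Theorem 1 without connectedness is already quoted in [6]. The additional content of Theorem 2 is that the given isomorphism is itself affine, and that its image is not assumed to be a matroid.

Section 2 proves the standard facts we need. The new argument is Section 3.

## 2. Standard facts

Write ${\downarrow}x=\{y\in X:y\le x\}$. Part (a) of the first lemma is classical, and parts (b) and (c) are easy special cases of [3, Lemma 1.1].

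**Lemma 3.**

- (a) *If $M$ has rank $k$ and ground set $E$, then $G(P_M)$ is an induced subgraph of $J(E,k)$.*
- (b) *If $I\subset I'$ are ideals and $I'\setminus I$ has a greatest element, then $I$ and $I'$ are adjacent in $G(\mathcal O(X))$.*
- (c) *If $x,y$ are distinct maximal elements of an ideal $I$, then $I,\ I-x,\ I-x-y,\ I-y$ is a chordless 4-cycle of $G(\mathcal O(X))$.*

*Proof.* If two different pairs of vertices of a polytope have the same midpoint, then neither pair is an edge.

(a) Bases $A,B$ with $|A\setminus B|=1$ are the only vertices of the face on which the coordinates in $A\cap B$ are $1$ and those outside $A\cup B$ are $0$. If $|A\setminus B|\ge2$, symmetric exchange gives a different pair of bases with the same midpoint.

(b) Let $m$ be the greatest element. Every point $t\in\mathcal O(X)$ satisfies $t_x\le1$ for $x\in I$, $t_x\ge0$ for $x\notin I'$, and $t_x\ge t_m$ for $x\in I'\setminus I$. The only vertices at which all these inequalities are tight are $I$ and $I'$.

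(c) The four sides are edges by (b), and the two diagonals have the same midpoint. ∎

Next we put snakes in coordinates. Let $h_i(z)=z_1+\dots+z_i$ be the height of the path $z$ after $i$ steps. The region between $U$ and $L$ contains a $2\times2$ square exactly when some lattice point lies strictly between them. So $M[U,L]$ is a snake exactly when $h_i(U)-h_i(L)=1$ for $0<i<n$. The snakes are therefore the matroids
$$S_b=M[\,b+e_1-e_n,\ b\,],\qquad b\in\{0,1\}^n,\quad b_1=0,\quad b_n=1 .$$

For such $b$, let $F_b$ be the fence on $x_1,\dots,x_{n-1}$ whose cover relations are, for $1<i<n$,
$$x_{i-1}<x_i\ \text{ if } b_i=1,\qquad x_{i-1}>x_i\ \text{ if } b_i=0 .$$

**Lemma 4** ([5, Theorem 4.7]). *The affine map*
$$\Phi_b(t)=b+\sum_{i=1}^{n-1}t_i\,(e_i-e_{i+1})$$
*is injective and maps the ideals of $F_b$ onto the bases of $S_b$.*

*Proof.* We have $h_i(\Phi_b(t))=h_i(b)+t_i$ for $i<n$, and $h_n(\Phi_b(t))=h_n(b)$. Hence $\Phi_b$ is injective, and the bases of $S_b$ are the $0/1$-vectors of the form $\Phi_b(t)$ with $t\in\{0,1\}^{n-1}$.

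For such $t$, the first and last coordinates of $\Phi_b(t)$ are $t_1$ and $1-t_{n-1}$, which lie in $\{0,1\}$. For $1<i<n$, the $i$-th coordinate is $b_i+t_i-t_{i-1}$. It lies in $\{0,1\}$ exactly when $t_{i-1}\ge t_i$ (if $b_i=1$) or $t_{i-1}\le t_i$ (if $b_i=0$). These conditions say that $t$ is an ideal of $F_b$. ∎

## 3. The proof

**Lemma 5.** *Let $p,q,r,s$ be a 4-cycle in $J(E,k)$, possibly with chords.*

- (a) *If the cycle is chordless, then $p-q=s-r$.*
- (b) *No coordinate alternates between $0$ and $1$ around the cycle.*

*Proof.* Put $w=p-q+r-s$. Euler's quadrilateral identity, checked by expanding, is
$$\|w\|^2+\|p-r\|^2+\|q-s\|^2=\|p-q\|^2+\|q-r\|^2+\|r-s\|^2+\|s-p\|^2 .$$
The right side equals $8$. If there are no chords, both diagonal terms are at least $4$, so $w=0$.

In general both diagonal terms are at least $2$, so $\|w\|^2\le4$. An alternating coordinate would give an entry $\pm2$ of $w$, which would then be its only nonzero entry. But the entries of $w$ sum to $0$. ∎

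### Proof of Theorem 2

**Step 1: $\varphi$ is affine.** For $x\in X$ put $v_x=\varphi({\downarrow}x)-\varphi({\downarrow}x-x)$. We claim that
$$\varphi(I)-\varphi(I-x)=v_x$$
whenever $x$ is a maximal element of an ideal $I$. If $x$ is the only maximal element, then $I={\downarrow}x$ and this is the definition. If $y$ is another one, Lemmas 3(c) and 5(a) give
$$\varphi(I)-\varphi(I-x)=\varphi(I-y)-\varphi(I-y-x),$$
which equals $v_x$ by induction on $|I|$. Removing maximal elements one at a time, we obtain
$$\varphi(I)=b+\sum_{x\in I}v_x,\qquad\text{where } b=\varphi(\emptyset). \tag{1}$$

By Lemma 3(b), each $v_x$ has the form $e_i-e_j$ with $i\neq j$. Regard $x$ as an arc from $i$ to $j$. This makes $X$ the arc set of a directed multigraph $D$ with vertex set $E$.

**Step 2: at most two arcs meet at any vertex of $D$. If there are two, they are comparable in $X$, and one enters while the other leaves.** Let $T\subseteq X$ be the set of arcs at a vertex $i$. By (1),
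$$\varphi(I)_i\equiv b_i+|I\cap T|\pmod 2. \tag{2}$$
So, by Lemma 5(b), the parity of $|I\cap T|$ cannot alternate around a 4-cycle of $G(\mathcal O(X))$.

If $x,y\in T$ were incomparable, it would alternate around the cycle of Lemma 3(c) with $I={\downarrow}x\cup{\downarrow}y$. Hence $T$ is a chain.

If $T$ had three or more elements, let $x<y<z$ be the smallest three. By Lemma 3(b), the ideals $\emptyset,\ {\downarrow}x,\ {\downarrow}y,\ {\downarrow}z$ form a 4-cycle. They contain $0,1,2,3$ elements of $T$, so the parity would again alternate. Hence $|T|\le2$.

Finally, if $T=\{x,y\}$, then $\varphi(X)_i=b_i$ by (2), so $(v_x)_i=-(v_y)_i$ by (1).

**Step 3: the components of $D$ are directed paths.** By Step 2, each component is a directed path (possibly a single vertex) or a directed cycle.

Suppose that $y$ covers $x$. Then ${\downarrow}y-y-x$ is an ideal, and it is adjacent to ${\downarrow}y$ by Lemma 3(b). So $\|v_x+v_y\|^2=2$. Since disjoint arcs would give $4$, we conclude:
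$$\text{if $y$ covers $x$, then the arcs $x$ and $y$ share an endpoint.} \tag{3}$$

It follows that arcs in different components of $D$ are incomparable. In particular, the arc set $C$ of a component is an ideal. If the component were a directed cycle, (1) would give $\varphi(C)=\varphi(\emptyset)$, contradicting injectivity.

**Step 4: each path gives a fence and a snake.** Since arcs in different components are incomparable, an ideal of $X$ is an independent choice of an ideal in the arc set of each component. By (1), each choice affects only the coordinates in its own component. So the image of $\varphi$ is a product over the components, and it suffices to treat the case where $D$ is a single path.

A path with one vertex gives a constant coordinate, that is, a loop or a coloop. Otherwise, number the vertices $1,\dots,n$ and the arcs $x_1,\dots,x_{n-1}$ so that $v_{x_i}=e_i-e_{i+1}$. Only consecutive arcs can form a cover, by (3), and consecutive arcs are comparable, by Step 2. So the cover graph of $X$ is the path $x_1,\dots,x_{n-1}$.

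Let $x$ be the smallest arc at vertex $i$. Then $\varphi({\downarrow}x)_i=b_i+(v_x)_i$ lies in $\{0,1\}$, so $b_i=0$ if $x$ leaves $i$, and $b_i=1$ if $x$ enters $i$. Thus $b_1=0$ and $b_n=1$, and for $1<i<n$ we have $b_i=1$ exactly when $x_{i-1}<x_i$.

This says that $X=F_b$, and (1) says that $\varphi$ is the restriction of $\Phi_b$. By Lemma 4, the image of $\varphi$ is the set of bases of the snake $S_b$. ∎

### Proof of Theorem 1

Lemma 4 gives (i)⇒(ii), and (ii)⇒(iii)⇒(iv) is immediate. Assume (iv). By Lemma 3(a), Theorem 2 applies to an isomorphism $G(\mathcal O(X))\to G(P_M)$. So $M$ is a direct sum of snakes, loops and coloops. Being connected with at least two elements, $M$ is a snake. ∎

## 4. Sources of the ingredients

The shapes of squares and cliques in Johnson graphs, which underlie Lemma 5, are well known; see [7] and [8]. Euler's identity handles both at once. Propagating labels across squares is a familiar device in the theory of basis graphs [4, 7]. Step 1 is the usual argument that a valuation on a finite distributive lattice is determined by its values on the join-irreducibles and the least element [10].
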